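# Dynamics on symplectic Gelfand–Tsetlin patterns: short proofs by time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nteka constructed three Markov processes on arrays of particles next to a wall: $q$-Berele insertion, $q$-push-block dynamics, and a system of diffusions. She proved that in each case the bottom row is a Markov process with an explicit generator. We give short, self-contained proofs of all three theorems. They rest on one observation: reversed in time, each process obeys the same local rule, read from the bottom up. For the diffusions we also remove the restriction on the drifts.

## 1. Previous work and what is new

Nteka's thesis [N2] presents three results as main theorems:

- Theorem 4.3.1, on a $q$-deformation of Berele's insertion [Be];
- Theorem 5.1.1, on a $q$-deformation of the push-block dynamics of Warren and Windridge [WW];
- Theorem 8.2.1, on a version with a wall of O'Connell's diffusions [OC].

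The only proofs I know are hers. The first also appears, in discrete time, in [N1]. Each is an induction on the rows: one builds an auxiliary generator on the last two or three rows, verifies an intertwining relation for it, and lifts the relation to the whole array.

The proofs below treat the whole array at once, with no auxiliary generator and no lifting. The remaining work compares as follows.

| Process | Proof in [N2] | Proof here |
|---|---|---|
| $q$-Berele | Thirteen transition types; sums of rational functions checked case by case | The probabilities of the reversed insertion add up to 1 |
| $q$-push-block | Separate checks by parity, direction and type of jump | One formula for all jumps, then a telescoping sum |
| Diffusions | Two kernel identities, Kurtz's Markov mapping theorem, Whittaker asymptotics and a Lyapunov function; assumes $\lambda_1>\dots>\lambda_n>0$ | One identity and Girsanov's theorem; any $\lambda\in\mathbb R^n$ |

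The main new point is that $q$-Berele insertion, including its cancellation step at the wall, is its own reversal. No result of [N1, N2] is assumed, and the only outside input is textbook probability. I do not address the $q\to1$ limit or the conjectures in [N2].

**Credit.** Checking a balance equation by guessing the reversed process is Kelly's method [Ke]. Randomized bijections with forward and backward probabilities are due to Bufetov and Petrov [BuP]; see also [AF, Pe]. The insertion rule without a wall is due to Borodin and Petrov [BoP]. Time reversal of intertwined diffusions appears in [BPS] and [FW, §5.5]. Section 3 repeats the argument of Rogers and Pitman [RP], and Section 6 uses a forward–backward Itô formula in the manner of Lyons and Zheng [LZ]. The identities (8) and (11), proved below, are uniform versions of identities in [N2], where the kernels behind (11) are credited to Gerasimov, Lebedev and Oblezin.

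## 2. The discrete processes

Fix $N\ge1$, $n=\lceil N/2\rceil$, $0<q<1$ and $a_1,\dots,a_n>0$. Put $b_{2l-1}=a_l$ and $b_{2l}=a_l^{-1}$. Write
$$[d]=1-q^d,\qquad [\infty]=1,\qquad [d]!=[1][2]\cdots[d].$$
The only $q$-identity we need is
$$[A+B]=[A]+q^A[B].\tag{1}$$

**Patterns.** Rows are numbered downwards. Row $k$, for $0\le k\le N$, consists of integer *particles* $z^k_i$, $1\le i\le\lceil k/2\rceil$. We pad each row with $z^k_0=\infty$ and with $z^k_i=0$ for $i>\lceil k/2\rceil$. For $k\geq 1$, *slice $k$* merges rows $k-1$ and $k$:
$$(u_{-1},u_0,u_1,u_2,u_3,\dots)=(z^k_0,\;z^{k-1}_0,\;z^k_1,\;z^{k-1}_1,\;z^k_2,\dots).$$
The array $z$ is a *pattern* if every slice is weakly decreasing. Its *shape* is $z^N$. The particles of slice $k$ are $u_1,\dots,u_k$. The last one, $u_k$, is always the last particle of an odd row. We call it a *wall particle*.

The *slice gaps* are $d_j=u_j-u_{j+1}$, with $d_{-1}=d_0=\infty$. The *row gaps* are $z^k_i-z^k_{i+1}$. Particles step right ($+1$) or left ($-1$), and "ahead" and "behind" refer to the direction of the step. Thus the neighbour ahead of $u_j$ is $u_{j-1}$ for a right step and $u_{j+1}$ for a left step. The first two slice gaps ahead of a particle add up to the row gap ahead of it.

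**Weights.** Let $|z^k|$ be the sum of the particles in row $k$. The weight of a pattern is $w(z)=\mu(z)v(z)$, where
$$\mu(z)=\prod_{k=1}^N b_k^{|z^k|-|z^{k-1}|},\qquad
v(z)=\prod_{k=1}^N\prod_{i\ge1}\binom{z^k_i-z^k_{i+1}}{z^k_i-z^{k-1}_i}_{q}
=\frac{\prod_{\text{finite row gaps }g}[g]!}{\prod_{\text{finite slice gaps }d}[d]!}.\tag{2}$$
For a shape $y$ put
$$P(y)=\sum_{z:\,z^N=y}w(z),\qquad M(y,z)=\mathbf 1_{\{z^N=y\}}\frac{w(z)}{P(y)}.$$

**The $q$-Berele dynamics** ($N$ even). At rate $b_k$, the particle $z^k_1$ is *called* to step right. A called particle in row $N$ simply steps. Any other called particle reads the slice between its row and the row below. Let $A$ and $B$ be the first and second gaps ahead of it there, measured before anything has moved.

- **Push**, with probability $q^A[B]/[A+B]$: it steps, and calls its neighbour ahead to step in the same direction.
- **Pull**, with probability $[A]/[A+B]$: it steps, and calls its neighbour behind to step in the same direction.

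There is one exception. A wall particle called to the right has a padding zero behind it. Instead of pulling that zero, it **bounces**: it stays where it is, and calls its neighbour ahead to step left.

The two probabilities add up to 1 by (1). The push probabilities for right and left steps are the $r_i$ and $l_i$ of [N2, §4.3].

**The $q$-push-block dynamics** (any $N$). In each slice put, for $j\ge1$,
$$\rho_j^+=[d_{j-1}]\,\frac{[d_j+d_{j+1}+1]}{[d_j+1]},\qquad
\rho_j^-=[d_j]\,\frac{[d_{j-1}+d_{j-2}+1]}{[d_{j-1}+1]}.$$
A particle of row $k$, which is $u_j$ in slice $k$ for an odd $j\le k$, steps in direction $\pm$ at rate $b_k^{\pm1}\rho_j^\pm$. A stepping particle pushes its neighbour ahead in the row below if the gap between them is zero, and so on downwards. For odd $j$, the $\rho_j^\pm$ are the $R$ and $L$ of [N2, §5.1].

Finally, define a matrix on shapes by
$$H(y,y+e_i)=[y_{i-1}-y_i],\qquad H(y,y-e_i)=[y_i-y_{i+1}],$$
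$$H(y,y)=-\sum_{k=1}^Nb_k-\mathbf 1_{\{N\text{ odd}\}}\,a_n^{-1}[y_n],$$
with all other entries zero. So the entry for a step is $[g]$, where $g$ is the row gap ahead of the stepping particle.

**Theorem 1** ([N2, Theorems 4.3.1 and 5.1.1]). *Let $Z$ follow either dynamics, with initial law $M(y,\cdot)$. Then $Z^N$ is a Markov chain started at $y$, with rate matrix*
$$Q(y,y')=H(y,y')\,P(y')/P(y).$$
*The conditional law of $Z(t)$ given $(Z^N(s))_{s\le t}$ is $M(Z^N(t),\cdot)$.*

## 3. Two preliminaries

**Reduction to a balance equation.** Let $\hat Q$ be the rate matrix of $Z$. It suffices to show that, for every shape $y$ and pattern $z'$,
$$\sum_{z:\,z^N=y}w(z)\,\hat Q(z,z')=H(y,y')\,w(z'),\qquad\text{where } y'=z'^N.\tag{3}$$

Indeed, (3) says that $M\hat Q=QM$. Summing over $z'$ shows that the rows of $Q$ sum to zero. Both rate matrices have bounded diagonals, since $\rho_j^\pm\le(1-q)^{-1}$. Hence $Me^{t\hat Q}=e^{tQ}M$. Applying this successively at times $0=t_0<t_1<\dots<t_r$, with $y_0=y$, gives
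$$\Pr\big(Z^N(t_1)=y_1,\dots,Z^N(t_r)=y_r,\ Z(t_r)=z\big)=M(y_r,z)\prod_{i=1}^re^{(t_i-t_{i-1})Q}(y_{i-1},y_i).$$
This is Theorem 1.

**Comparing weights.** Suppose that corresponding gaps of two patterns $z,z'$ differ by at most one. Put
$$S(z,z')=\frac{\prod_{\text{slice gaps }d\text{ of }z\text{ that shrink in }z'}[d]}{\prod_{\text{row gaps }g\text{ of }z\text{ that shrink in }z'}[g]}.$$
Then
$$v(z)\,S(z,z')=v(z')\,S(z',z),\tag{4}$$
because both sides equal the last expression in (2) with every gap replaced by the smaller of its two values. Since $[\infty]=1$, it is harmless to count an infinite gap as shrinking.

## 4. Proof for the $q$-Berele dynamics

Every transition changes the shape by one step, and the total rate is $\sum_kb_k$. So (3) needs proof only when $y'=y\pm e_i$.

A *downward cascade* is a run of the rule that has positive probability. We regard its initial call as a pull, of probability $[\infty]/[\infty]=1$, made by the entry $z^{k-1}_0=\infty$ as it steps right.

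An *upward cascade* is defined by the same rule, read upwards. Start from $z'$, and call the particle of row $N$ whose step turns $y'$ into $y$. Each called particle now reads the slice between its row and the row *above*. The cascade stops when an entry $\infty$ is called. The first particle is not a wall particle, since $N$ is even, so the new shape is $y$.

**Step 1: the shrinking gaps.** In each slice crossed by a run, in either direction, exactly one gap shrinks: $B$ for a push, and $A$ for a pull or a bounce. This is the gap whose bracket appears in the numerator of the probability. It is part of the row gap ahead of the particle called next, so no denominator vanishes.

Pushing a padding entry has probability zero, because then $B=0$ or $A=\infty$. Hence the cascades are exactly the runs that push no padding entry and produce a pattern. Since row 0 has no particles, every upward cascade ends by calling an $\infty$ to the left.

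**Step 2: reversal.** Take a cascade, list its entries in the opposite order, and reverse their steps.

If $p$ pushes $p'$, then in the reversed direction $p$ is ahead of $p'$, so $p'$ pushes $p$. Likewise, if $p$ pulls $p'$ and both step, then in the reversed direction $p'$ pulls $p$.

A wall particle has only padding zeros on its left. It can therefore be called to the right only by a pull from one of its two right neighbours, which lie in the rows above and below. So a bounce, together with the pull before it, reads: *one right neighbour of a resting wall particle steps right, and the other steps left*. The reverse of this move has the same form.

By Step 1, reversal is thus a bijection $\gamma\mapsto\bar\gamma$ from the downward cascades taking $z$ to $z'$ onto the upward cascades taking $z'$ to $z$.

**Step 3: probabilities.** Each denominator is $[A+B]$, where $A+B$ is the row gap ahead of the calling particle. That gap shrinks unless the particle bounces. Put
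$$\kappa=\prod_{\text{pushes}}q^{A}\prod_{\text{bounces}}[A+B]^{-1}.$$
This involves only gaps between two particles that step together, and gaps in a row that does not move. So $\kappa$ is the same for $\gamma$ and $\bar\gamma$. Multiplying the probabilities along each cascade gives
$$\Pr(\bar\gamma)=\kappa\,S(z',z),\qquad \Pr(\gamma)=\kappa\,S(z,z')\,H(y,y').\tag{5}$$
The factor $H(y,y')$ appears because in $\gamma$ the particle of row $N$ calls nobody, so its row gap supplies no denominator.

**Step 4: summation.** Suppose that $\gamma$ starts by calling $z^k_1$. Without a bounce, it adds 1 to $|z^j|$ for every $j\ge k$. With a bounce, in an odd row $m$, it adds $1$ for $k\le j<m$, adds $0$ for $j=m$, and adds $-1$ for $j>m$. Since $b_mb_{m+1}=1$, in both cases $\mu(z')=b_k\mu(z)$. With (4) and (5), this gives
$$w(z)\,b_k\Pr(\gamma)=H(y,y')\,w(z')\,\Pr(\bar\gamma).\tag{6}$$

Sum (6) over all downward cascades that start from a pattern of shape $y$ and end at $z'$. The left side becomes the left side of (3). On the right, the probabilities of the upward cascades add up to 1. This proves (3). ∎

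## 5. Proof for the $q$-push-block dynamics

**One transition.** A transition $z\to z'$ moves a string of coinciding particles, in rows $k,\dots,m$, one step in a direction $\varepsilon$. Measure gaps ahead in $z$ and gaps behind in $z'$.

- For the top particle, let $A$ and $C$ be the gaps ahead and behind in slice $k$, and let $g'$ be the row gap behind.
- For the bottom particle, let $\bar A$ and $\bar C$ be the gaps ahead and behind in slice $m+1$, and let $g$ be the row gap ahead.

If $m=N$, read $[\bar A]$, $[\bar C]$ and $b_{m+1}$ as 1.

At each push, the shrinking slice gap equals the shrinking row gap of the pusher, so the two cancel in $S$. The same holds when the string is moved back. Hence
$$S(z,z')=\frac{[A][\bar A]}{[g]},\qquad S(z',z)=\frac{[C][\bar C]}{[g']}.$$
Also $\hat Q(z,z')=b_k^\varepsilon[A][g']/[C]$ and $\mu(z')=(b_k/b_{m+1})^\varepsilon\mu(z)$. So (4) gives
$$\frac{w(z)\hat Q(z,z')}{w(z')}=b_{m+1}^\varepsilon\frac{[\bar C][g]}{[\bar A]}=
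\begin{cases}H(z^N,z'^N),&m=N,\\[2pt] b_{m+1}^{\varepsilon}\,\rho_j^{-\varepsilon},&m<N.\end{cases}\tag{7}$$
In the second case, the bottom particle is $u_j$ in slice $m+1$ of $z'$, with $j$ even, and $\rho_j^{-\varepsilon}$ is evaluated there.

**Reversal.** A transition into $z'$ is determined by its bottom particle and its direction. To recover $z$, step that particle back and let it push upwards through zero gaps. This produces a valid transition whenever the step back is not blocked. For $m<N$ that means $\rho_j^{-\varepsilon}>0$, and for $m=N$ it means that the new row is a shape.

To see this, note that the row gap ahead of the returning particle is then positive. If its first slice gap ahead is zero, the second is therefore positive. So the entry it pushes is a particle with room to step, and the argument repeats.

For $y\ne y'$, the sum in (3) thus has one nonzero term if $y'=y\pm e_i$, and none otherwise. The first case of (7) proves (3).

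**The diagonal.** For $y=y'$, we must show that the total jump rate out of $z'$, minus the sum of the terms (7) with $m<N$, equals $-H(y,y)$. Since $\rho^-_{k+1}=0$ in slice $k$, that slice contributes
$$c_k=b_k\sum_{\substack{1\le j\le k\\ j\text{ odd}}}(\rho_j^+-\rho_{j+1}^-)+b_k^{-1}\Big(\rho_1^--\sum_{\substack{1\le j\le k\\ j\text{ even}}}(\rho_j^+-\rho_{j+1}^-)\Big).$$
We have $\rho_1^-=[d_1]$. Applying (1) with $A=d_j+1$ to both numerators gives
$$\rho_j^+-\rho_{j+1}^-=[d_{j-1}]-[d_{j+1}].\tag{8}$$
The sums telescope. Using $d_0=\infty$, $d_k=u_k$ and $d_{k+1}=0$, we get
$$c_{2l-1}=b_{2l-1}+a_l^{-1}[z'^{\,2l-1}_l],\qquad c_{2l}=b_{2l}-a_l^{-1}[z'^{\,2l-1}_l].$$
Hence $\sum_{k=1}^Nc_k=-H(y,y)$. This completes the proof of Theorem 1. ∎

## 6. The diffusions

Now the particles $x^k_i$ are arbitrary real numbers, with the same padding and slices. Fix $\lambda\in\mathbb R^n$, and put $\theta_{2l-1}=\lambda_l$ and $\theta_{2l}=-\lambda_l$. Nteka's system is
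$$dX^k_i=dW^k_i+\big(\theta_k+e^{X^{k-1}_i-X^k_i}-e^{X^k_i-X^{k-1}_{i-1}}\big)\,dt,\tag{9}$$
where the $W^k_i$ are independent standard Brownian motions.

Using the entries $u_j$ of slice $k$, where $u_{k+1}=0$, define
$$G_k(x)=\theta_k\big(|x^k|-|x^{k-1}|\big)-\sum_{j=1}^ke^{u_{j+1}-u_j},\qquad G=\sum_{k=1}^NG_k.$$
Let $\nabla_k$ and $\Delta_k$ be the gradient and Laplacian in row $k$; both are zero for $k=0$. Then (9) reads $dX^k=dW^k+\nabla_kG_k(X)\,dt$.

Write $x=(\xi,y)$, where $y$ is the bottom row. Put
$$h(y)=\int e^{G(\xi,y)}\,d\xi,\qquad \Phi(y)=h(y)\exp\big(\mathbf 1_{\{N\text{ odd}\}}e^{-y_n}\big).$$
Let $\sigma_y$ be the law $h(y)^{-1}e^{G(\xi,y)}d\xi$ on arrays with bottom row $y$. The exponent $\mathcal F^{(N)}_\lambda$ of [N2] is $G+\mathbf 1_{\{N\text{ odd}\}}e^{-y_n}$, so $\Phi$ and $\sigma_y$ are her $\Phi^{(N)}_\lambda$ and $\sigma^y_\lambda$. Finally, let
$$\mathcal H=\tfrac12\Delta-\sum_{i=1}^{n-1}e^{y_{i+1}-y_i}+
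\begin{cases}-e^{-y_n},&N\text{ even},\\ e^{-y_n}(\partial_{y_n}-\lambda_n),&N\text{ odd}.\end{cases}$$

**Theorem 2** ([N2, Theorem 8.2.1] when $\lambda_1>\dots>\lambda_n>0$). *Let $\lambda,y\in\mathbb R^n$, and let $X$ solve (9) with initial law $\sigma_y$. Then $X$ does not explode, and $X^N$ is a Markov process started at $y$, whose generator on $C_c^2(\mathbb R^n)$ is*
$$\mathcal L=\Phi^{-1}\Big(\mathcal H-\tfrac12\sum_{i=1}^n\lambda_i^2\Big)\Phi.$$
*The conditional law of $X(t)$ given $(X^N(s))_{s\le t}$ is $\sigma_{X^N(t)}$.*

**Step 1: everything is well defined.** Let $U$ be the maximum of $0$ and the differences $u_{j+1}-u_j$ occurring in $G$. Following a slice to its zero gives $x^k_i\ge-NU$. Following $x^k_i,x^{k+1}_i,\dots,x^N_i$ gives $x^k_i\le y_i+NU$. Hence, for some constant $K$,
$$G(x)\le K\|x\|_\infty+1-e^{(\|x\|_\infty-\|y\|_\infty)/N}.$$
The derivatives of $G$ grow at most exponentially. So $h$ is finite, positive and smooth.

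Besides (9), consider the *upward system*
$$d\hat X^{k-1}=d\hat W^{k-1}+\nabla_{k-1}G_k(\hat X)\,dt,\qquad k=N,\dots,2,\tag{10}$$
in which $\hat X^N$ is any prescribed continuous path.

Both systems can be solved row by row. Given the preceding row, each coordinate satisfies $dY=dW+\alpha(t,Y)\,dt$, where $\alpha$ is continuous, and is locally Lipschitz and nonincreasing in $Y$. Monotonicity gives $\frac{d}{dt}|Y-W|\le|\alpha(t,W_t)|$ for almost every $t$. So neither system explodes.

Girsanov's theorem therefore gives the density of each solution on $[0,t]$ with respect to Brownian motion with the same starting point. (Apply it up to the exit time from a ball, and let the radius tend to infinity.) In particular, these densities have mean 1.

**Step 2: one identity.** For $l=\lceil k/2\rceil$ and $y\in\mathbb R^l$, with $y_{l+1}=0$, put
$$V_k(y)=\tfrac12\sum_{i=1}^l\lambda_i^2+\sum_{1\le i\le k/2}e^{y_{i+1}-y_i}+\mathbf 1_{\{k\text{ odd}\}}\Big((\lambda_l-\tfrac12)e^{-y_l}+\tfrac12e^{-2y_l}\Big).$$
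In particular $V_0=0$. We claim that
$$\big(\Delta_kG_k+\|\nabla_kG_k\|^2\big)-\big(\Delta_{k-1}G_k+\|\nabla_{k-1}G_k\|^2\big)=2V_k(x^k)-2V_{k-1}(x^{k-1}).\tag{11}$$

Put $s_j=(-1)^{j-1}$, $E_j=e^{u_{j+1}-u_j}$ and $E_0=0$. The left side of (11) is
$$\sum_{j=1}^ks_j\Big((s_j\theta_k+E_j-E_{j-1})^2-E_j-E_{j-1}\Big).$$
Expand the square. Everything telescopes except the products $E_{j-1}E_j$. Since $\theta_k=s_k\lambda_l$, what remains is
$$\lambda_l^2\,\mathbf 1_{\{k\text{ odd}\}}-2\sum_{j=2}^ks_je^{u_{j+1}-u_{j-1}}+s_k\Big((2\lambda_l-1)e^{-u_k}+e^{-2u_k}\Big).$$
In the sum, the terms with $j$ even involve row $k$, and those with $j$ odd involve row $k-1$. Also $u_k=x^{2l-1}_l$. So this is the right side of (11).

**Step 3: reversal.** Fix $t$, and write $V=V_N$. Let $\mathbb W$ be the $\sigma$-finite measure on paths on $[0,t]$ under which the coordinates of $X$ are independent Brownian motions, with the bottom row started at $y$ and the other rows started from Lebesgue measure.

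Put $\hat X(s)=X(t-s)$. The heat kernel is symmetric. So, given the path $X^N$, the other rows of $\hat X$ are again Brownian motions started from Lebesgue measure.

Let $D$ be the Girsanov density of (9) evaluated on $X$. Let $\hat D$ be that of (10) evaluated on $\hat X$. Thus
$$\log D=\sum_k\Big(I_k-\tfrac12\int_0^t\|\nabla_kG_k(X)\|^2ds\Big),\qquad I_k=\int_0^t\nabla_kG_k(X)\cdot dX^k,$$
$$\log\hat D=\sum_k\Big(\hat I_k-\tfrac12\int_0^t\|\nabla_{k-1}G_k(X)\|^2ds\Big),\qquad \hat I_k=\int_0^t\nabla_{k-1}G_k(\hat X)\cdot d\hat X^{k-1}.$$

These Itô integrals are almost everywhere limits of left-endpoint Riemann sums along a subsequence. Time reversal turns left endpoints into right endpoints, and the two sums differ in the limit by the quadratic covariation. Therefore
$$\hat I_k=-\int_0^t\nabla_{k-1}G_k(X)\cdot dX^{k-1}-\int_0^t\Delta_{k-1}G_k(X)\,ds.$$
Itô's formula now reads
$$G_k(X(t))-G_k(X(0))=I_k-\hat I_k+\tfrac12\int_0^t(\Delta_k-\Delta_{k-1})G_k(X)\,ds.$$
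Sum over $k$ and use (11). We obtain the continuous analogue of (6):
$$e^{G(X(0))}\,D=e^{-\int_0^tV(X^N(s))\,ds}\;e^{G(X(t))}\,\hat D\qquad\mathbb W\text{-a.e.}\tag{12}$$

**Step 4: integration.** The process in Theorem 2 has density $h(y)^{-1}e^{G(X(0))}D$ with respect to $\mathbb W$. By Step 1, $\hat D$ has mean 1 given the path $X^N$ and the point $\hat X(0)=X(t)$.

Let $F\ge0$ be a functional of the bottom row on $[0,t]$, and let $\varphi\ge0$ be a function of the array. Integrating (12) gives
$$\mathbb E\big[F(X^N)\,\varphi(X(t))\big]=\mathbb E_y\Big[F(\beta)\,e^{-\int_0^tV(\beta_s)ds}\,\frac{h(\beta_t)}{h(y)}\int\varphi\,d\sigma_{\beta_t}\Big],\tag{13}$$
where $\beta$ is a Brownian motion in $\mathbb R^n$ started at $y$.

Comparing (13) with its case $\varphi=1$ gives the stated conditional law. That case, together with the Markov property of $\beta$, also shows that $X^N$ is Markov, with semigroup
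$$T_tf(y)=h(y)^{-1}\,\mathbb E_y\Big[e^{-\int_0^tV(\beta_s)ds}\,(hf)(\beta_t)\Big].$$
The potential $V$ is bounded below. So for $f\in C_c^2$, Itô's formula gives
$$T_tf-f=\int_0^tT_sLf\,ds,\qquad L=h^{-1}\big(\tfrac12\Delta-V\big)h.$$

For even $N$, we have $L=\mathcal L$ by definition. For odd $N$, we have $h=r\Phi$ with $r=\exp(-e^{-y_n})$, and
$$r^{-1}\big(\tfrac12\Delta\big)r=\tfrac12\Delta+e^{-y_n}\partial_{y_n}+\tfrac12\big(e^{-2y_n}-e^{-y_n}\big).$$
Subtracting $V$ leaves $\mathcal H-\frac12\sum_i\lambda_i^2$, so again $L=\mathcal L$. ∎
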